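\documentclass[a4paper,numbers=endperiod]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}

\title{Rational characteristic classes of bundles with fibre a product of many spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
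Let $n$ be odd with $n\ge\max\{2d,d(d+1)/6\}$. We show that every non-zero rational characteristic class of oriented fibrations with fibre $(S^n)^d$ is non-zero on some smooth bundle. There is no restriction on the cohomological degree, and the fibre may carry any smooth structure. McGarry-Furriol proved this for $d=2$ and the standard smooth structure. In low degrees we use surgery and pseudoisotopy theory. In high degrees we show that the homology of the classifying space of fibrations comes from stabilisers of lines and planes in $\Q^d$, and we construct smooth bundles over these stabilisers by embedding calculus.
\end{abstract}
\tableofcontents

\section{Introduction}

Throughout, $n\ge3$ is odd and $M_d=(S^n)^d$. Homology and cohomology have rational coefficients unless others are displayed. For a closed oriented smooth manifold $M$, passing from a smooth bundle to its underlying fibration gives a map between rings of characteristic classes
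\begin{equation}\label{eq:main}
H^*(\B\aut^+(M))\longrightarrow H^*(\B\Diff^+(M)).
\end{equation}

Let $L=H_n(M_d;\Z)$ and $V=V_d=L\otimes\Q$. Let $\Gamma_d\le\SL_d(\Z)$ be the image of $\pi_0\aut^+(M_d)$; it contains the principal congruence subgroup of level $2$. Berglund--Zeman \cite{BZ} showed that
\begin{equation}\label{eq:BZ}
H^j(\B\aut^+(M_d))\cong\bigoplus_{p+k(n+1)=j}H^p(\Gamma_d;\Sym^kV^\vee).
\end{equation}
McGarry-Furriol \cite{MF} proved that \eqref{eq:main} is injective for $M=M_2$. We extend this to any number of factors.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $n\ge\max\{2d,\,d(d+1)/6\}$. Then \eqref{eq:main} is injective for every smooth manifold $M$ homeomorphic to $(S^n)^d$.
\end{theorem}

We make three comments on the scope of the theorem.
\begin{enumerate}[label=(\roman*)]
\item For each $d$ it excludes only finitely many $n$. For $d\le11$ the hypothesis is just $n\ge2d$.
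\item It includes products of homotopy spheres, a case discussed but left open in \cite{MF}. For $d=2$ our proof covers all smooth structures for every odd $n\ge3$.
\item We expect that no bound on $n$ is needed, but we do not prove this. Nor do we obtain a rational section of $\B\Diff^+(M_d)\to\B\aut^+(M_d)$ for $d\ge3$. We do obtain one for $d=2$, up to a finite cover, in Proposition~\ref{prop:two}.
\end{enumerate}

The linear part of the hypothesis suffices in all but finitely many degrees.

\begin{theorem}\label{thm:window}
Let $d\ge3$ and $n\ge2d$, and let $M$ be a smooth manifold homeomorphic to $(S^n)^d$. Then \eqref{eq:main} is injective in every degree $j$ outside the interval
\[
nd-3<j\le(d-3)(n+1)+\tbinom d2 .
\]
\end{theorem}

The interval is empty exactly when $6n\ge d(d+1)$, so this implies Theorem~\ref{thm:main} for $d\ge3$.

We prove the dual statement, that every homology class of $\B\aut^+(M)$ is carried by a smooth bundle. Degrees $j\le nd-3$ are treated in Section~\ref{sec:stable}. Above the interval, only summands with $k\ge d-2$ occur in \eqref{eq:BZ}. In Section~\ref{sec:sym} we show that these are detected on stabilisers of subspaces $U\subset V$ of dimension one or two.

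If $U$ is a coordinate subspace, we can regard $M_d$ as a bundle with fibre $S^n$ or $S^n\times S^n$, and twist it. For $n\ne3,7$ there are other $\Gamma_d$-orbits of subspaces. For those we construct such a bundle structure on a large submanifold of $M_d$, and we do so in families. This occupies Section~\ref{sec:emb}. The proof is completed in Section~\ref{sec:parabolic}.

\paragraph{Relation to other results}
The closest earlier work is \cite{MF}, which uses that $\Gamma_2$ has virtual cohomological dimension one. For $d\ge3$ that paper gives an injection on the second page of the Serre spectral sequences over $\B\Gamma_d$, and leaves open whether it survives the differentials. We know of no earlier proof that \eqref{eq:main} is injective for any $M_d$ with $d\ge3$ and $n\ge3$. Our argument for two factors is a space-level version of the use of generalised Dehn twists in \cite{MF}.

In the stable range we follow the classical method. The comparison with a product with an even sphere is due to Burghelea--Lashof \cite{BL82}, and the range comes from Goodwillie--Krannich--Kupers \cite{GKK}, building on work of Krannich--Randal-Williams. The index theorem of Dwyer--Weiss--Williams \cite{DWW} is a general source of classes in the kernel of \eqref{eq:main}; see Naef--Stoll \cite{NS} for recent rational computations. We show that it gives none here, using torus bundles as Bismut--Lott \cite{BiL} did.

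Theorem~\ref{thm:generation} is in the spirit of Franke's description of Eisenstein cohomology \cite{Fr}. The idea of comparing diffeomorphism groups through embedding calculus goes back to Weiss; see \cite{Ku}. Our treatment of other smooth structures is a family version of an idea of Dwyer--Szczarba \cite{DS}.

\section{Isogenies and virtual lifts}\label{sec:isogeny}

The classifying spaces above are not nilpotent, so we need a substitute for rationalisation. A space has \emph{finite type} if it is homotopy equivalent to a CW complex with finite skeleta.

\begin{definition}
A map is an \emph{isogeny} if each of its homotopy fibres is non-empty, has finitely many components, and has finite homotopy groups. Given $B\to Y\leftarrow X$, a \emph{virtual lift} of $B\to Y$ to $X$ is an isogeny $B'\to B$ together with a lift of $B'\to Y$.
\end{definition}

Isogenies are closed under composition and homotopy pullback. The source of an isogeny has finite type if the target does, and we always take it to be connected. An isogeny factors as a map with rationally acyclic fibres followed by a finite cover. It is therefore surjective on homology.

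If $\Gamma\le\SL_d(\Z)$ has finite index and $R\to\B\Gamma$ is an isogeny, then the universal cover of $R$ is rationally acyclic. By Borel--Serre \cite{BS}, $R$ has finite type and
\begin{equation}\label{eq:vcd}
H^j(R;\mathcal W)=0\quad\text{for }j>\tbinom d2
\end{equation}
and every local system $\mathcal W$ of rational vector spaces.

Call an abelian group \emph{small} if multiplication by each positive integer has finite kernel and cokernel. Finitely generated groups and $\Q/\Z$ are small, and so are extensions of small groups.

\begin{lemma}\label{lem:kill}
Let $B$ be a pointed connected space of finite type. Let $(\mathbf X,\mathbf A)\to B$ be a fibration of pairs whose fibre $(X,A)$ is equivalent to a finite CW pair of relative dimension $p$. Let $\theta\in H^{i+1}(\mathbf X,\mathbf A\cup X;\mathcal A)$ have finite order, where $\mathcal A$ is a local system of small groups. Then $\theta$ vanishes after pullback along a pointed isogeny $B'\to B$ with $(i-p-2)$-connected fibres.
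\end{lemma}
\begin{proof}
Suppose $q\theta=0$. Then $\theta$ lifts to the homotopy fibre of multiplication by $q$ on $K(\mathcal A,i+1)$, whose homotopy groups are finite and lie in degrees $i$ and $i+1$. By taking sections over the fibres of $\mathbf X$ relative to $\mathbf A$, we view the lift as a pointed section of a bundle of pointed spaces over $B$. These spaces have finite homotopy groups, which vanish below degree $i-p$. Let $B'$ be the space of points of $B$ together with a null-homotopy of the section at that point.
\end{proof}

We use the lemma as follows. Suppose that we want to extend a section from $\mathbf A\cup X$ to $\mathbf X$, for a fibration whose fibre is connected and has small abelian homotopy groups. If each successive obstruction class has finite order, then the section extends after an isogeny of $B$. Infinitely many steps are allowed, because the isogenies become arbitrarily highly connected. As $B$ has finite type, an obstruction class has finite order if its coefficients are torsion, or if they are finitely generated and the class vanishes rationally.

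\begin{corollary}\label{cor:kill}
Let $B$ be a pointed connected space of finite type.
\begin{enumerate}[label=(\alph*)]
\item Let $X\to B$ have simply connected fibre with finitely generated homotopy groups. Then every section of its fibrewise rationalisation has a virtual lift to $X$.
\item Let $x$ be a pointed section of a parametrised spectrum over $B$ with finitely generated homotopy groups. If $x$ is rationally trivial as a pointed section, then it becomes trivial after an isogeny.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases the remaining obstructions have coefficients in the homotopy groups of the fibre of rationalisation. These are small torsion groups.
\end{proof}

\section{Symmetric powers of the standard representation}\label{sec:sym}

In this section, we show that the homology of large symmetric powers comes from lines and planes. We write $\Gamma_U$ for the stabiliser in $\Gamma$ of a subspace $U\subset V$.

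\begin{theorem}\label{thm:generation}
Let $d\ge3$ and $k\ge d-2$, and let $\Gamma\le\SL_d(\Z)$ be a congruence subgroup. Then
\[
\bigoplus_{\dim U\in\{1,2\}}H_*(\Gamma_U;\Sym^kU)\longrightarrow H_*(\Gamma;\Sym^kV)
\]
is surjective.
\end{theorem}

By transfer we may assume that $\Gamma$ is a principal congruence subgroup of level at least $3$. Its Levi quotients are then products of principal congruence subgroups of the same level. We use complex coefficients in this section.

For a set of integers $S=\{s_1>\dots>s_j\}$, let $W_S$ be the dual of the irreducible representation of $\SL_j$ with highest weight $(s_1-j+1,\dots,s_{j-1}-1,s_j)$. Let $\mu(S)$ be the mean of $S$. Call $S$ \emph{symmetric} if $S=2\mu(S)-S$. This holds exactly when $W_S$ is self-dual.

We recall Kostant's theorem \cite{Ko}. Let $\mathfrak n$ be the nilradical of the stabiliser of a flag $0=U_0\subset\dots\subset U_r=\Q^j$. Then $H^*(\mathfrak n;W_S)$ is a sum of irreducible representations of the Levi quotient, one for each ordered partition $S=S_1\sqcup\dots\sqcup S_r$ with $|S_i|=\dim U_i/U_{i-1}$. On the semisimple part, this summand is $W_{S_1}\otimes\dots\otimes W_{S_r}$. Its central weight is $-(\mu(S_1),\dots,\mu(S_r))$, up to a shift that does not depend on the partition. It occurs only once in the Chevalley--Eilenberg complex.

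The weighted cohomology of Goresky--Harder--MacPherson \cite{GHM} is the cohomology of a complex of sheaves on the reductive Borel--Serre compactification. Its stalks are obtained from $H^*(\mathfrak n;W_S)$ by truncating the central weights. For $c\in\mathbb R$ and $1\le i\le j$, define $H_{c,i}(S)$ by retaining those partitions for which every proper initial union $I=S_1\cup\dots\cup S_t$ satisfies
\[
\mu(I)<c\ \text{ if }|I|<i,\qquad \mu(I)\le c\ \text{ if }|I|\ge i.
\]
Put $H_{<c}=H_{c,j}$ and $H_{\le c}=H_{c,1}$. We suppress degrees, and use three properties.

\begin{enumerate}[label=(W\arabic*)]
\item The groups change only when $c$ crosses the mean of a subset of $S$. For large $c$ they are the group cohomology with coefficients in $W_S$.
\item For $1\le i<j$ there is a long exact sequence
\[
\cdots\to H_{c,i+1}(S)\to H_{c,i}(S)\to\bigoplus_{U,T}H_{<c}(T)\otimes H_{\le c}(S\setminus T)\to\cdots,
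\]
where $U$ runs over the orbits of $i$-dimensional subspaces, and $T$ over the $i$-element subsets of $S$ with $\mu(T)=c$. On passing to ordinary cohomology, the second map becomes restriction to $\Gamma_U$ followed by projection to the Kostant summand $(T,S\setminus T)$.
\item If $S$ is not symmetric, then $H_{<\mu(S)}(S)=0$.
\end{enumerate}

Property (W1) holds by definition. For (W2), the quotient of the two complexes is supported on the closures of the strata of the subspaces $U$. There it consists of the partitions that have an initial union $T$ of size $i$ and mean $c$. Since $\mu(T\sqcup I)\le c$ is equivalent to $\mu(I)\le c$, the restriction formula \cite[\S17]{GHM} identifies the quotient as stated.

Property (W3) is the vanishing of middle weighted cohomology for coefficients that are not self-dual. It follows from Nair's identification with weighted $L^2$-cohomology \cite{Na}, together with \cite{Fr} and \cite[II.6.12]{BW}. It is also a case of Saper's vanishing theorem and his calculation of the micro-support \cite[Theorem 16.3]{Sa}.

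\begin{lemma}\label{lem:walls}
Let $s\in S$ and $c\ge\mu(S)$. If no symmetric subset of $S$ containing $s$ has mean at most $c$, then $H_{\le c}(S)=0$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. The set $S$ is not symmetric, so $H_{<\mu(S)}(S)=0$. Consider a term $H_{<c'}(T)\otimes H_{\le c'}(S\setminus T)$ of (W2) with $\mu(S)\le c'\le c$. By (W3), the first factor vanishes unless $T$ is symmetric. In that case $s\notin T$ and $\mu(S\setminus T)\le c'$, so the second factor vanishes by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
We have $\Sym^kV^\vee=W_S$ for $S=\{s,d-2,\dots,1,0\}$ and $s=k+d-1$. Let $x\in H^*(\Gamma;W_S)$ map to zero in $H^*(\Gamma_U;\Sym^kU^\vee)$ whenever $\dim U\le2$. We must show that $x=0$.

The hypotheses give $s/2>d-2$ and $s/2>\mu(S)$. A symmetric subset containing $s$ has mean at least $s/2$. Only one element of $S$ is that large, so the subset has at most two elements. Moreover, $H_{<s/2}(S)=0$ by Lemma~\ref{lem:walls}. It therefore suffices to lift $x$ through all the sequences (W2) with $c\ge s/2$.

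In a non-zero term of such a sequence, $T$ is symmetric and contains $s$, so $\dim U=|T|\le2$. All elements of $S\setminus T$ are less than $c$, so $H_{\le c}(S\setminus T)$ is ordinary cohomology. The group $H_{<c}(T)$ injects into ordinary cohomology. This is clear if $|T|=1$. If $|T|=2$, the kernel is a quotient of the compactly supported $H^2$ of a modular curve with coefficients in $W_T$, and this vanishes because $W_T$ is irreducible and non-trivial.

It remains to see that $x$ has zero component in the Kostant summand $(T,S\setminus T)$. Since $s\in T$, Kostant's cocycles for this summand lie in the Levi summand $\Lambda^*\mathfrak n^\vee\otimes\Sym^kU^\vee$ of the Chevalley--Eilenberg complex. By multiplicity one, the projection to it factors through $\Sym^kV^\vee\to\Sym^kU^\vee$. So the component vanishes by assumption.
\end{proof}

\section{Euler classes and products of at most two spheres}\label{sec:two}

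Let $K_d=K(L,n+1)_{h\Gamma_d}$. The primary obstruction to a section of an $M_d$-fibration is a twisted Euler class. It defines a map
\[
e\colon\B\aut^+(M_d)\longrightarrow K_d .
\]
The space $M_d$ is rationally a $K(V,n)$. Hence $\pi_0\aut^+(M_d)\to\Gamma_d$ has finite kernel, and $\pi_i\aut^+(M_d)\otimes\Q=H^{n-i}(M_d;V)$ for $i\ge1$. The latter is non-zero only for $i=n$, where $e$ identifies it with $V$. Thus $e$ is an isogeny with connected fibres, and a rational homology equivalence.

The fibrewise rationalisation of the universal fibration is pulled back from the zero section $\B\Gamma_d\to K(V,n+1)_{h\Gamma_d}$. Cap product with the powers of $e$ gives the dual of \eqref{eq:BZ},
\begin{equation}\label{eq:weights}
H_j(K_d)\cong\bigoplus_{p+k(n+1)=j}H_p(\Gamma_d;\Sym^kV).
\end{equation}
This decomposition is natural in the group and the lattice.

We give products of spheres, and their codimension zero submanifolds, the \emph{standard} stable framing coming from $S^n\subset\mathbb R^{n+1}$. Call a smooth bundle $E\to B$ with such a fibre $M$ \emph{rationally framed} if the Pontryagin classes of its vertical tangent bundle, relative to the standard framing on $M$, vanish in $H^*(E,M)$.

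We also use Kupers' finiteness theorem \cite[\S5]{Ku}. For a closed $2$-connected manifold $M$ of dimension $\ne4,5,7$, the higher homotopy groups of $\B\Diff^+(M)$ and of $\widetilde{\Diff}(M)/\Diff(M)$ are finitely generated.

\begin{proposition}\label{prop:two}
For $b\in\{1,2\}$ there is an isogeny $Z_b\to K_b$ that lifts to $\B\Diff^+(M_b)$, and such that the resulting bundle $E_b\to Z_b$ is rationally framed.
\end{proposition}
\begin{proof}
Let $Z_1$ be the homotopy fibre of
\[
(p_1,\dots,p_{(n-1)/2})\colon\B\SO(n+1)\longrightarrow\textstyle\prod_iK(\Z,4i).
\]
The Euler class $Z_1\to K(\Z,n+1)$ is an isogeny, and we take $E_1$ to be the sphere bundle.

Let $X=\B\Diff^+(M_2)$, with universal cover $\widetilde X$. Products of sphere bundles give a map
\[
s\colon K(V_2,n+1)\simeq(Z_1\times Z_1)_\Q\longrightarrow\widetilde X_\Q ,
\]
which is a section of $e$. Let $Y\to Z_1$ be the fibration whose fibre over $z$ is the space of null-homotopic maps $(E_1)_z\to Z_1$. Forming iterated sphere bundles gives a map $Y\to X$. The inclusion of constant maps $Z_1\times Z_1\to\widetilde Y$ is a rational equivalence, since $\pi_{n+i}Z_1$ is finite for $i\ge2$. So $s$ is the zig-zag
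\[
K(V_2,n+1)\xleftarrow{\ \simeq\ }\widetilde Y_\Q\longrightarrow\widetilde X_\Q
\]
of $\pi_1Y$-equivariant maps.

The tangent bundle of $S^{n+1}$ lifts to $\pi_{n+1}Z_1$. It gives an element of $\pi_1Y$ whose image $t\in\pi_1X$ acts on $L$ by an elementary matrix with off-diagonal entry $\pm2$, and $ts\simeq st$. Exchanging the factors gives an element $t'$ with the transposed matrix and with $t's\simeq st'$. These two matrices freely generate Sanov's subgroup $F$, which has finite index in $\SL_2(\Z)$.

As $\B F=S^1\vee S^1$, the two homotopies extend $s$ to a map
\[
K(V_2,n+1)_{hF}\longrightarrow(\widetilde X_\Q)_{hF}.
\]
Its composite with $e$ is an equivalence, so we may take it to be a section. Applying Corollary~\ref{cor:kill}(a) to $\widetilde X_{hF}\to K(L,n+1)_{hF}$ produces $Z_2$.

Finally, $H^*(E_b)$ vanishes above degree one. So $H^{4i}(E_b,M_b)\cong H^{4i-1}(M_b)$, which is non-zero only if $4i=n+1$. In that degree, classes are detected on $\pi_{n+1}(E_b,M_b)=\pi_{n+1}Z_b$. A multiple of each element of this group classifies a product of sphere bundles of vector bundles with vanishing Pontryagin classes. Hence $E_b$ is rationally framed.
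\end{proof}

\section{The pseudoisotopy stable range}\label{sec:stable}

In this section, $d\ge2$, $nd\ge10$ and $m=nd-3$.

\begin{theorem}\label{thm:stable}
There is an isogeny $B\to\B\aut^+(M_d)$ such that, over the $m$-skeleton of $B$, the universal fibration is equivalent to a smooth $M_d$-bundle with stably trivial vertical tangent bundle. In particular, \eqref{eq:main} is injective for $M_d$ in degrees at most $nd-3$.
\end{theorem}

There are two obstructions, one in $L$-theory and one in $K$-theory. We show that both vanish rationally by comparing with the torus bundle that has the same monodromy.

\begin{lemma}\label{lem:block}
After an isogeny, the universal $M_d$-fibration is equivalent to a smooth block $M_d$-bundle with stably trivial vertical tangent bundle.
\end{lemma}
\begin{proof}
The space of stable trivialisations of the Spivak fibration of $M_d$ is non-empty, with finitely many components and finite homotopy groups. So after an isogeny we have a fibration $E\to B$ whose fibrewise Spivak fibration is trivialised, by the standard framing over the base point.

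Parametrised surgery \cite{Qu,BLR} gives a pointed map $\sigma\colon B\to\mathbb L$ to an infinite loop space with $\pi_j\mathbb L=L_{nd+j}(\Z)$. A pointed null-homotopy of $\sigma$ yields the required block bundle. By Corollary~\ref{cor:kill}(b), it suffices to show that $\sigma$ is rationally trivial. This can be tested on closed stably framed manifolds $Y^j\to B$, since they span $H_*(B)$.

On $Y$, the class $\sigma$ evaluates to the simply connected surgery obstruction of a degree one normal map from a stably framed manifold to $E|_Y$. The source has signature zero, so we need only show that $E|_Y$ has signature zero.

By the Serre spectral sequence \cite{Me}, this signature is that of the form on $H^{j/2}(Y;\Lambda^{d/2}V^\vee)$, and it is zero if $j$ or $d$ is odd. Up to sign, the same expression gives the signature of the flat $d$-torus bundle over $Y$ with the same monodromy. That manifold has vanishing rational Pontryagin classes, so its signature is zero.
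\end{proof}

A fibration with finite fibres $E_b$ has a parametrised Euler characteristic $\chi$, which is a section of the parametrised spectrum $b\mapsto A(E_b)$. Over a finite complex, the fibration is equivalent to a bundle of compact smooth manifolds, possibly with boundary, if and only if $\chi$ lifts to $b\mapsto\Sigma^\infty_+E_b$ \cite{DWW}.

\begin{lemma}\label{lem:chi}
There is an isogeny $B\to\B\aut^+(M_d)$ such that $\chi$ is null-homotopic over the $m$-skeleton of $B$.
\end{lemma}
\begin{proof}
We truncate all spectra above degree $m$. The homotopy groups of $A(M_d)$ are finitely generated \cite{Dw}, and $\pi_1A(M_d)$ is finite. By Corollary~\ref{cor:kill}(b), it is enough to show that $\chi$ vanishes rationally.

Let $\bK(X)$ be the rationalised $K$-theory of compact local systems of rational chain complexes on $X$. Put $\mathcal K=K(V,n+1)_{h\Gamma_d}$. Applying $\bK$ to the homotopy fibres of the zero section gives a parametrised spectrum $\bK$ over $\mathcal K$. The constant local system defines a section $\chi_\Q$ of it.

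Linearisation $A(M_d)_\Q\to\bK(M_d)\simeq\bK(K(V,n))$ is an isomorphism on $\pi_j$ for $j\ne1$ \cite{Wa,Go}, and $\pi_1\bK=\Q^\times\otimes\Q$. Since $M_d$ has Euler characteristic zero, the rationalisation of $\chi$ amounts to a homotopy class $\chi'$ of sections of $\tau_{\ge2}\bK$ that lifts $\chi_\Q$.

Multiplication by $2$ on $V$ commutes with $\Gamma_d$. It induces an automorphism $\lambda$ of all these groups of sections, and $\lambda$ fixes $\chi_\Q$. So $(\lambda-1)\chi'$ comes from $H^0(\mathcal K;\pi_1\bK)$, on which $\lambda$ acts trivially. Hence
\begin{equation}\label{eq:unipotent}
(\lambda-1)^2\chi'=0.
\end{equation}

By additivity, the image of $\chi_\Q$ in $[\mathcal K,\bK(*)]$ is $\sum_i(-1)^i[\Lambda^iV]$. This is also the class of the fibrewise homology of the flat torus bundle over $\B\Gamma_d$. By the index theorem \cite{DWW} for that bundle, it factors through the sphere spectrum, and so it is rationally zero. Rational spectra split, so $\chi'$ also maps to zero in $[\mathcal K,\tau_{\ge2}\bK(*)]$. Thus $\chi'$ comes from a section of the fibre $\widetilde\bK$ of $\bK\to\bK(*)$.

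By Goodwillie's theorem \cite{Go}, $\pi_j\widetilde\bK$ is the reduced cyclic homology, in degree $j-1$, of the polynomial algebra $\Sym(V[n-1])$. By the Poincar\'e lemma, Connes' operator embeds it in the degree $j$ part of the Hochschild homology
\[
\Sym(V[n-1])\otimes\Lambda(V[n]).
\]
So a summand of $\pi_j\widetilde\bK$ of polynomial degree $w$ in $V$ has $w\ge1$ and $j\le wn$.

The group of homotopy classes of sections of $\widetilde\bK$ has a finite filtration by subquotients of the groups
\[
H^j(\mathcal K;\pi_j\widetilde\bK)=\bigoplus_kH^{j-k(n+1)}(\Gamma_d;\Sym^kV^\vee\otimes\pi_j\widetilde\bK).
\]
A non-zero term has $k(n+1)\le j\le wn$, and so $k<w$. On it, $\lambda$ acts by $2^{\pm(w-k)}\ne1$. Therefore $\chi'$ is annihilated by a polynomial in $\lambda$ that does not vanish at $1$. With \eqref{eq:unipotent} this gives $\chi'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
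Choose $B$ satisfying both lemmas, with finite $m$-skeleton $B^{(m)}$, and let $E\to B$ be the block bundle. Over $B^{(m)}$, the underlying fibration is equivalent to a bundle $W$ of compact smooth manifolds. Replacing $W$ by a disc bundle over it, we may assume that its vertical tangent bundle is trivial, and that its fibres have simply connected boundary and dimension $nd+2l+1$ with $l$ large.

By general position, the equivalence $E|_{B^{(m)}}\to W$ is homotopic to a block embedding. Its normal bundle is stably trivial, hence trivial. The complement of a tubular neighbourhood is a blockwise simply connected $h$-cobordism, so it is a product, by induction over the simplices. Thus, over $B^{(m)}$, the block bundle $E\times S^{2l}$ is equivalent to the fibre bundle $\partial W$.

Put $\mathcal F(M)=\widetilde{\Diff}(M)/\Diff(M)$. By Cerf's theorem it is simply connected for the manifolds at hand. We claim that
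\begin{equation}\label{eq:transfer}
\pi_j\mathcal F(M_d)\longrightarrow\pi_j\mathcal F(M_d\times S^{2l})
\end{equation}
is a rational isomorphism for $j<m$. Compare the Hatcher spectral sequences \cite{Ha}
\[
E^1_{pq}=\pi_qC(M\times I^p)\Longrightarrow\pi_{p+q+1}\mathcal F(M),
\]
where $C$ denotes the concordance space.

For a simply connected spin manifold of dimension $nd\ge10$, all stabilisation maps of concordance spaces are rationally $(nd-4)$-connected \cite[Corollary C]{GKK}. On stable concordance groups, taking the product with $S^{2l}$ is $\chi(S^{2l})=2$ times the map induced by $M_d\subset M_d\times S^{2l}$ \cite{Ha,BL82}. The latter is an isomorphism in our range when $l$ is large. So the map of $E^1$-pages is rationally bijective for $p+q+1<m$ and surjective for $p+q+1=m$. This proves the claim.

Let $X\to B$ and $X'\to B$ be the fibrations of fibre bundle structures on $E$ and on $E\times S^{2l}$. Let $X_{<m}$ and $X'_{<m}$ be their fibrewise Postnikov truncations below degree $m$. The section of $X'$ over $B^{(m)}$ gives a section of $X'_{<m}$ over $B$. By the claim and finite generation, $X_{<m}\to X'_{<m}$ is an isogeny. Pulling it back along the section gives an isogeny $B'\to B$ that lifts to $X_{<m}$. The $m$-skeleton of $B'$ then lifts to $X$.
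\end{proof}

Let $M_d^\circ$ be the complement of an open disc in $M_d$.

\begin{corollary}\label{cor:base}
If $\binom d2\le nd-3$, then there is an isogeny $R\to\B\Gamma_d$ that lifts to $\B\Diff_\partial(M_d^\circ)$.
\end{corollary}
\begin{proof}
Let $R$ be the total space of the fibration over the space $B$ of Theorem~\ref{thm:stable}. Then $R\to\B\Gamma_d$ is an isogeny. Over the $m$-skeleton of $R$ we have a smooth $M_d$-bundle with a section. Along the section, the vertical tangent bundle is stably trivial of rank $nd>m$, hence trivial. This gives a lift over the $m$-skeleton. The remaining obstructions lie in degrees above $m$, and their coefficients are finitely generated. They have finite order by \eqref{eq:vcd}, so Lemma~\ref{lem:kill} applies.
\end{proof}

\section{Embeddings in families}\label{sec:emb}

In this section, $d\ge3$, $n\ge2d$, $b\in\{1,2\}$ and $a=d-b$. We write $M_d=M_b\times M_a$ and fix a linear map $A\colon V_b\to V_a$. Our aim is to embed $M_b\times N$ in $M_d$ so that $M_b$ represents the graph of $A$, where $N\subset M_a$ is rationally equivalent to $M_a^\circ$.

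\paragraph{Embedding calculus}
We recall the following from \cite{We,GW,GK,BdBW}. Let $Q$ and $M$ be simply connected manifolds of the same dimension, with $Q$ compact of handle dimension at most $\dim Q-3$. There is a tower of maps $\Emb(Q,M)\to T_j(Q,M)$ whose connectivity tends to infinity, and $T_1$ is the space of formal immersions.

Lifting a point from $T_{j-1}$ to $T_j$ amounts to extending a section of a fibration over $(Q^j\setminus\Delta)/\Sigma_j$, prescribed near the fat diagonal $\Delta$. The fibre $\Phi_j(M)$ is the total homotopy fibre of the $j$-cube of ordered configuration spaces of $M$, and it is $(j-1)(\dim M-2)$-connected.

All this is natural for codimension zero embeddings. It therefore holds in families, and relative to a submanifold $Q_0\subset Q$. The obstructions to lifting lie in
\begin{equation}\label{eq:obstruction}
H^{i+1}_{\Sigma_j}\bigl(Q^j,\Delta\cup Q_0^j;\pi_i\Phi_j(M)\bigr),
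\end{equation}
and only finitely many of these groups are non-zero. Covering $\Delta$ by the partial diagonals gives a natural Mayer--Vietoris spectral sequence. It computes $H^s(Q^j,\Delta\cup Q_0^j)$ from the groups
\begin{equation}\label{eq:diagonals}
H^{s-t}(Q^l,Q_0^l),\qquad 1\le l\le j,\quad 0\le t\le j-l,
\end{equation}
with any coefficients.

Call a sequence $Q_1\supset Q_2\supset\dots\supset Q_0$ of such manifolds \emph{divisible} if $\operatorname{colim}_rH^*(Q_r,Q_0;\Z/q)=0$ for all $q\ge1$.

\begin{lemma}\label{lem:divisible}
Consider a divisible sequence, an integer $j\ge1$, and a small group $\mathcal A$ with an action of $\Sigma_j$. Every class of finite order in $H^*_{\Sigma_j}(Q_r^j,\Delta\cup Q_0^j;\mathcal A)$ vanishes on $Q_{r'}$ for large $r'$.
\end{lemma}
\begin{proof}
A class of order $q$ comes from cohomology with coefficients in the complex $q\colon\mathcal A\to\mathcal A$, which has finite homology. With finite coefficients the colimit over $r$ is zero. This follows from the K\"unneth theorem, \eqref{eq:diagonals}, and the homotopy orbit spectral sequence.
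\end{proof}

Divisible sequences arise from \emph{tubing}. In a handle $D^{k+1}\times D^l$ with $l\ge3$, take the oriented boundary connected sum of $q$ parallel copies of $D^{k+1}\times\{0\}$, and thicken it. The result is a thinner handle that runs $q$ times over the given one. On attaching regions we obtain a self-embedding of $S^k\times D^l$ of degree $q$. It preserves the standard stable framing, because that framing extends over the handle.

\paragraph{Cores}
A \emph{core} of $M_a$ is a compact codimension zero submanifold $N\subset M_a^\circ$ whose inclusion is a rational homology equivalence, and which has a handle decomposition with $\binom ai$ handles of index $in$ for $0\le i<a$, and no others. The manifold $M_a^\circ$ is a core.

\begin{lemma}\label{lem:core}
For every core $N$ and every $q\ge1$ there is a core $N'\subset N$ such that $\widetilde H_*(N';\Z)\to\widetilde H_*(N;\Z)$ is divisible by $q$.
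\end{lemma}
\begin{proof}
Let $N_{\le i}$ be the union of the handles of index at most $in$. We construct $N'_{\le i}\subset N_{\le i}$ by induction on $i$.

The region between $\partial N'_{\le i-1}$ and $\partial N_{\le i-1}$ is a simply connected cobordism. Its relative integral homology is finite and lies in degrees $n,2n,\dots,(i-1)n$. By Smale's theorem, it is a composite of cobordisms $W$, each with finite relative homology and with handles of only two indices $k$ and $k+1$, where $n\le k\le na-2n$.

Join the attaching regions of the $in$-handles to a disc $Q_0$ by thickened arcs, to obtain $Q_1\subset\partial N_{\le i-1}$. Repeated tubing gives a divisible sequence $Q_r$. We claim that, for large $r$, the manifold $Q_r$ can be pushed from the upper boundary $\partial_1W$ of such a cobordism to the lower boundary $\partial_0W$. Granting this, we push through the cobordisms one after another, tube $q$ further times, and attach the resulting thin handles to $N'_{\le i-1}$. This completes the induction step.

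To prove the claim, intersect the attaching spheres of the handles of $W$ with $\partial_0W$. We obtain a complex made of $(k-1)$-spheres and of punctured $k$-spheres glued to them. Its components have free fundamental groups. Its rational homology vanishes above degree one, since the boundary matrix of the handles is rationally invertible. Enlarge it by $1$- and $2$-cells to a simply connected, rationally acyclic complex in $\partial_0W$. Let $P'$ be the complement of a regular neighbourhood of this complex.

The cobordism $W$ is a product over $P'$, so $P'$ is also a submanifold of $P=\partial_1W\setminus\{\mathrm{pt}\}$. By duality, $P'\subset P$ is a rational equivalence of simply connected manifolds. By excision and the Fadell--Neuwirth fibrations, it induces rational equivalences on all configuration spaces. So the obstructions to deforming $Q_r\subset P$ into $P'$, one stage of the tower at a time, have finite coefficients. There are finitely many of them, and Lemma~\ref{lem:divisible} removes each in turn.
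\end{proof}

\paragraph{Degrees of obstructions}
The space $\Phi_j(M_d)$ is the total fibre of the cube
\[
I\longmapsto\operatorname{hofib}(M_d\setminus I\to M_d),
\]
where $I$ runs over the subsets of a set of $j-1$ points. The map $\Omega(M_d\setminus I)\to\Omega M_d$ has a section. It follows that this homotopy fibre is $\bigvee_IS^{nd-1}\wedge(\Omega M_d)_+$. Since $H_*(\Omega M_d)=\Sym(V[n-1])$, the Hilton--Milnor theorem shows that $\pi_i\Phi_j(M_d)\otimes\Q$ vanishes unless
\begin{equation}\label{eq:degrees}
i=1+r(nd-2)+h(n-1)\quad\text{with }r\ge j-1,\ h\ge0.
\end{equation}

\begin{lemma}\label{lem:numbers}
Let $j\ge2$ and let $i$ be as in \eqref{eq:degrees}. Suppose that $i+1=un+t$, where $u\le l(d-1)$ and $0\le t\le j-l+1$ for some $1\le l\le j$. Then $j=2$, $i+1=nd$ and $t=0$.
\end{lemma}
\begin{proof}
Put $\kappa=rd+h-u$. Then $\kappa n=2r+h+t-2\ge0$. Put $t'=\max\{t,1\}$. Then $l\le r+2-t'$, and so $\kappa\ge r+h+(t'-2)(d-1)$. Hence
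\[
\kappa n\le2(r+h)+t'-2\le2\kappa+(2-t')(2d-3)\le2\kappa+2d-3 .
\]
As $n\ge2d$, this forces $\kappa=0$. Therefore $r=1$ and $h=t=0$.
\end{proof}

\begin{proposition}\label{prop:single}
There are a core $N$ and an embedding $f\colon M_b\times N\to M_d$ with the following properties. It preserves the standard stable framings. Its composite with $M_d\to K(V,n)$ is the restriction of a linear map of determinant one of the form
\[
g(x,y)=(qx,\ qAx+g_1y),
\]
where $q$ is a positive integer and $g_1\in\mathrm{GL}(V_a)$.
\end{proposition}
\begin{proof}
We use the following procedure twice. Suppose that we are given a divisible sequence with $Q_r\cong M_b\times N_r$, where $N_r$ is a disc or a core, and whose inclusions preserve the standard framings. Suppose that $H^*(Q_r)\to H^*(Q_0)$ is surjective. Suppose that we are also given a framed embedding $Q_0\to M_d$, and an extension to a map $Q_1\to K(V,n)$ which on each $M_b\times N_r$ is the restriction of a linear map of determinant one.

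By Lemma~\ref{lem:divisible} with $j=1$, the extension lifts to a map $f\colon Q_r\to M_d$ for large $r$. The framings make $f$ a formal immersion, as $Q_r$ has handle dimension at most $nd-n$.

The groups $H^*(Q_r^l,Q_0^l)$ lie in degrees $un$ with $u\le l(d-1)$. By \eqref{eq:diagonals} and Lemma~\ref{lem:numbers}, all the groups \eqref{eq:obstruction} are finite, except for $j=2$ and $i+1=nd$. Rationally, that group injects into $H^{nd}(Q_r^2)$. The obstruction maps to the difference between $(f\times f)^*\delta$ and the restriction of $\delta$ along $M_b\times N_r\subset M_d$, where $\delta$ is the diagonal class of $M_d$. This difference is zero because $\SL(V)$ fixes $\delta$. So every obstruction has finite order, and Lemma~\ref{lem:divisible} gives an embedding of $Q_r$ for large $r$.

First take $Q_1=M_b\times D^{na}$ with the map $x\mapsto(x,Ax)$, and let $Q_0$ be a disc. Obtain $Q_r$ from $Q_{r-1}$ by $r$-fold tubing in each sphere factor. On $Q_r\cong M_b\times D^{na}$ the map is $x\mapsto r!\,(x,Ax)$, which extends to a linear map of determinant one because $a\ge1$. The procedure gives a framed embedding of $M_b\times D^{na}$ that induces $x\mapsto q(x,Ax)$ for some $q$.

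Now let $Q_0=M_b\times D^{na}$ with this embedding, and choose $g_1$ with $\det g_1=q^{-b}$. Lemma~\ref{lem:core} provides cores $N_r$ such that $Q_r=M_b\times N_r$ is a divisible sequence. Apply the procedure to the map $g$.
\end{proof}

\begin{proposition}\label{prop:family}
There are an isogeny $Z\to Z_b$, a smooth oriented $M_d$-bundle $E\to Z$, and a fibrewise embedding $E_b\times N\to E$ over $Z$ that equals $f$ over the base point.
\end{proposition}
\begin{proof}
We replace $Z$ by the source of a pointed isogeny several times, without changing notation.

\emph{The target.} Multiplication by $q$ is an isogeny $K_b\to K_b$. So over some $Z$ there is a second rationally framed $M_b$-bundle $E_b'$, with the same monodromy as $E_b$ and $q$ times its Euler class.

Let $J$ be the homotopy fibre of the rational Euler class $Z_1^a\to K(V_a,n+1)$. Its homotopy groups are small torsion groups. The linear map $\pm A$ defines a map $M_b\to K(V_a,n)\to J$, whose composite to $Z_1^a$ is constant. By Lemma~\ref{lem:kill} we may extend it to $E_b'\to J$. Let $E\to E_b'$ be the product of sphere bundles pulled back from $Z_1^a$. Then $E\to Z$ has fibre $M_b\times M_a$.

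The bundle $E$ is rationally framed. Indeed, $H^*(E_b',M_b)$ vanishes above degree $2n+1$, while the Pontryagin classes over $Z_1$ vanish below degree $2n+2$.

\emph{The formal immersion.} The lift to $J$ trivialises the rational Euler class of $E\to E_b'$. This gives a fibrewise rational equivalence $E\to E_b'\times K(V_a,n)$. For the right choice of sign above, it is $(x,y)\mapsto(x,y-Ax)$ over the base point. In these coordinates $f$ is $(x,y)\mapsto(qx,g_1y)$.

Put $Q=M_b\times N$ and $\bQ=E_b\times N$. By the choice of $E_b'$, the map $f$ extends rationally to a fibrewise map from $\bQ$ to $E$. By Lemma~\ref{lem:kill} we may assume that it extends integrally.

Write $\bQ^l$ for the fibrewise power. Over the universal cover of $Z$, the bundle $E_b$ is rationally the path fibration of $K(V_b,n+1)$. So the universal cover of $\bQ^l$ is rationally $M_b^{l-1}\times N^l$, and its cohomology injects into that of $Q^l$. Moreover, $\pi_1Z$ has rational cohomological dimension at most one. It follows that, for every local system $\mathcal W$ of rational vector spaces,
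\begin{equation}\label{eq:family}
H^*(\bQ^l,Q^l;\mathcal W)\ \text{ lies in degrees }un+1\text{ with }u\le l(d-1).
\end{equation}

Take $l=1$. The rational obstructions to extending the derivative of $f$ to an isomorphism of vertical tangent bundles then lie in the stable range of $\SO(nd)$. There they are differences of relative Pontryagin classes. They vanish, because $\bQ$ and $E$ are rationally framed and $f$ preserves the standard framings. By Lemma~\ref{lem:kill}, $f$ extends to a fibrewise formal immersion.

\emph{The embedding.} For $j\ge2$, the obstructions to lifting this family from $T_{j-1}$ to $T_j$, relative to $f$, lie in
\[
H^{i+1}_{\Sigma_j}\bigl(\bQ^j,\Delta\cup Q^j;\pi_i\Phi_j(M_d)\bigr).
\]
By \eqref{eq:diagonals} and \eqref{eq:family}, such a group can be rationally non-zero only if the hypotheses of Lemma~\ref{lem:numbers} hold with $t\ge1$. That lemma excludes this. So all obstructions have finite order. The isogenies provided by Lemma~\ref{lem:kill} become arbitrarily highly connected as $i$ or $j$ grows. In the limit we obtain a section of the whole tower, which is a fibrewise embedding.
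\end{proof}

\section{Bundles over parabolic subgroups}\label{sec:parabolic}

For a subspace $U\subset V$, let $\Gamma_U\le\Gamma_d$ be its stabiliser, and put $K_U=K(L\cap U,n+1)_{h\Gamma_U}$.

\begin{theorem}\label{thm:parabolic}
Let $d\ge3$ and $n\ge2d$, and let $U$ have dimension $b\in\{1,2\}$. Then $K_U\to K_d$ has a virtual lift to $\B\Diff^+(M_d)$.
\end{theorem}
\begin{proof}
After permuting the factors, and reflecting one if necessary, $U$ is the graph of a linear map $A\colon V_b\to V_a$. Take $N$, $f$ and $E\to Z$ from Propositions~\ref{prop:single} and~\ref{prop:family}.

\emph{A family of cores.} The closure $C$ of $M_a\setminus N$ is simply connected and rationally acyclic, with simply connected boundary. By duality and Smale's theorem, it has handle dimension at most $na-n$. The fibre of
\begin{equation}\label{eq:core}
\B\Diff_\partial(N)\longrightarrow\B\Diff_\partial(M_a^\circ)
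\end{equation}
is a union of components of the space of embeddings $C\to M_a$ that fix a disc $D\subset C$. As $H^*(C,D;\Z)$ is finite, \eqref{eq:diagonals} shows that each layer of the tower for this space has finitely many components and finite homotopy groups. So \eqref{eq:core} is an isogeny.

If $a\ge2$, then $na\ge10$ and $\binom a2\le na-3$. Corollary~\ref{cor:base} therefore gives an isogeny $R\to\B\Gamma_a$ and a smooth $N$-bundle over $R$ with trivialised boundary. Denote its fibres by $N_r$. If $a=1$, let $R$ be a point.

\emph{The bundle.} Let $Y$ be the space of triples $(r,z,\varphi)$, where $r\in R$, $z\in Z$, and $\varphi\colon N_r\to Z_b$ is a map that sends a collar of $\partial N$ to the image of $z$ and is null-homotopic relative to the collar. To such a triple we assign the manifold
\[
\bigl(E_z\setminus((E_b)_z\times\operatorname{int}N)\bigr)\ \cup_{(E_b)_z\times\partial N}\ \varphi^*E_b .
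\]
By smooth approximation, this defines a smooth oriented $M_d$-bundle over $Y$.

\emph{Its monodromy and Euler class.} The manifold above contains $(E_b)_z\times\{x\}$ for a fixed $x\in\partial N$. It maps to $N_r/\partial N$, by projecting the second piece and collapsing the first. On $H_n$ these two maps give
\[
0\longrightarrow U\longrightarrow V\longrightarrow H_n(N,\partial N)\longrightarrow0 .
\]
If $a\ge2$, this is exact because $g$ is invertible and $H_n(N)\cong H_n(N,\partial N)$. If $a=1$, it is exact because the second map is Poincar\'e dual to the non-zero class $f_*[M_b]$.

So the monodromy lies in $\Gamma_U$. It acts on $U$ through $\pi_1Z$, and on $V/U$ through $\pi_1R$. By naturality, the Euler class is the image of that of the subbundle $E_b$. Hence $Y\to K_d$ lifts to $K_U$. It remains to show that $Y\to K_U$ is an isogeny.

The fibration $Y\to R\times Z$ has a section, given by constant maps. Its fibre has finitely generated homotopy groups, which are rationally $H^{n+1-i}(N,\partial N;U)$ in degree $i\ge1$. This is $\operatorname{Hom}(V/U,U)$ for $i=1$, and zero otherwise.

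A loop in the fibre has monodromy $(x,y)\mapsto(\psi(y)x,y)$ on $M_b\times N$, for a pointed map $\psi\colon N/\partial N\to\Diff^+(M_b)$. This diffeomorphism acts on $V$ by adding the homomorphism $V/U\to U$ obtained by evaluating $\psi$ at a point of $M_b$. Up to sign, this homomorphism is the class of the loop.

Thus the fundamental group of the fibre maps, with finite kernel, onto a finite-index subgroup of the unipotent radical of $\Gamma_U$. The same holds for $\pi_1R\times\pi_1Z$ and the Levi quotient. The higher homotopy groups of $Y$ are finite, except for $\pi_{n+1}Y$, which maps to $L\cap U$ with finite kernel and cokernel. So $Y\to K_U$ is an isogeny.
\end{proof}

\paragraph{Other smooth structures}
The following result reduces our theorems to the standard smooth structure.

\begin{proposition}\label{prop:exotic}
Let $M$ and $M'$ be smooth structures on a closed oriented manifold of dimension $m\ge6$, $m\ne7$. Then $H_*(\B\Diff^+(M))$ and $H_*(\B\Diff^+(M'))$ have the same image in $H_*(\B\mathrm{Homeo}^+(M))$.
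\end{proposition}
\begin{proof}
Let $E\to B$ be a smooth $M$-bundle over a connected finite complex. Smoothings of the underlying topological bundle correspond to sections of a fibration over $E$ with fibre $\mathrm{Top}(m)/\mathrm O(m)$ \cite{KS,BL74}. This fibre is simply connected. Its homotopy groups are finite in degrees at most $m$, and finitely generated in all degrees \cite[Corollary D]{Ku}.

The given smoothing is a section $s$ over $E$, and $M'$ is a section $s'$ over one fibre. The rationalisation of $\mathrm{Top}(m)/\mathrm O(m)$ is $m$-connected, so $s$ and $s'$ are rationally homotopic over that fibre. Hence $s'$ extends rationally over $E$. By Lemma~\ref{lem:kill}, it extends after an isogeny of $B$. So $B\to\B\mathrm{Homeo}^+(M)$ has a virtual lift to $\B\Diff^+(M')$. The statement follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:window}]
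By Proposition~\ref{prop:exotic} we may take $M=M_d$. We must show that $H_j(\B\Diff^+(M_d))\to H_j(K_d)$ is surjective in the stated degrees. For $d=2$ this follows from Proposition~\ref{prop:two}, so let $d\ge3$.

For $j\le nd-3$, apply Theorem~\ref{thm:stable}. For $j>(d-3)(n+1)+\binom d2$, every non-zero summand of \eqref{eq:weights} has $k\ge d-2$, by \eqref{eq:vcd}. By Theorem~\ref{thm:generation} and the naturality of \eqref{eq:weights}, the group $H_j(K_d)$ is then spanned by the images of the groups $H_j(K_U)$ with $\dim U\le2$. These come from $\B\Diff^+(M_d)$ by Theorem~\ref{thm:parabolic}. This proves Theorem~\ref{thm:window}.

Finally, $(d-3)(n+1)+\binom d2\le nd-3$ is equivalent to $d(d+1)\le6n$, which gives Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
If $n=7$, then all of $\SL_d(\Z)$ is realised by diffeomorphisms, so we may assume that $U$ is a coordinate subspace. The inclusion $E_b\times M_a^\circ\subset E_b\times M_a$ then replaces Section~\ref{sec:emb}. Hence Theorem~\ref{thm:main} also holds for $n=7$ and $d\le6$.
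\end{remark}

\end{document}
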